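\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{example}{Example}[section]
\newenvironment{eg}{\begin{example}\normalfont}{\end{example}}
\newenvironment{pf}{\par\medskip\noindent\textbf{Proof}\ }{\quad$\Box$\par\medskip}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Optimal Row-Column Designs for Trials\\ with Very Low Replication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $r\times c$ field must hold $v$ test lines, which leaves $m=rc-v$ spare
plots. This paper determines how those plots should be used, with no
restriction on the competing designs. When $m$ is large compared with $r+c$
and small compared with $rc$, the least average variance of differences
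between test lines is found to second order. There is a sharp threshold at
$m^3=rc(r^2+c^2)$. Above it, almost all spare plots should carry second
replicates. Below it, they should be shared among far fewer lines. In square
fields the best partially replicated design beats every augmented design on
both sides of the threshold. For a $t\times t$ field with the customary $25$\%
of spare plots, the problem is solved exactly when $t$ is a large multiple
of~$8$: the $A$-optimal designs are characterized and constructed. They are
also $D$-optimal for $t\geq16$. The constructions rest on a link between
adjusted orthogonality and maps on surfaces.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Early-generation variety trials have only a few more plots than test lines.
The spare plots supply all the information about field heterogeneity, and
there are two established ways of using them. Augmented designs give them to
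controls \citep{fr}. Partially replicated, or p-rep, designs give a second
plot to some of the test lines \citep{csc,wpw}. \citet{bailey} records a
request, made by Cullis and Butler in 2010, for a proof that second replicates
give more information than control plots.

Existing theory mostly concerns one-way blocking, where \citet{muk} gave lower
bounds for augmented designs and \citet{bm} studied designs with replications
one and two. For row-column layouts, \citet{bh} built square array designs from
auxiliary block designs, and \citet{wp} proved that an optimal auxiliary design
gives an optimal square array. \citet{pw} extended the construction to
rectangles. These results compare designs within a chosen family. They leave
open which design is best when all are allowed, and \citet{muk} raised the
problem of lower bounds even for augmented row-column designs.

Here the comparison is over all designs. Section~\ref{sec:prelim} sets up the
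model. Section~\ref{sec:main} finds the optimum in large rectangular fields
(Theorem~\ref{thm:main}) and locates the point at which second replicates
become the best use of spare plots. Section~\ref{sec:exact} gives exact optima
for square fields with $25$\% spare plots (Theorems~\ref{thm:A}
and~\ref{thm:D}), together with numerical examples. Section~\ref{sec:end}
lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

A \emph{design} allocates each of $v$ test lines to at least one plot of an
$r\times c$ field. The other $m=rc-v$ plots carry further replicates or
controls. The expected yield of a plot in row $i$ and column $j$ is its
treatment effect plus $\rho_i+\gamma_j$. All effects are fixed, and errors are
uncorrelated with variance one. Let $A_{tt}$ be the average variance of the
estimated differences between test lines, and put
\[
V=\tfrac12(v-1)A_{tt}.
\]
A design is \emph{$A$-optimal} if it minimizes $V$. A test line with
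replication one is a \emph{single}, and one with replication two is a
\emph{duplicate}. A design is \emph{augmented} if every test line is a single.
It is \emph{p-rep} if it has only singles and duplicates.

Relabelling a control as a test line restricts the model, so it cannot
increase any variance. Controls are therefore assumed absent unless they are
mentioned. Let line $\ell$ have replication $n_\ell$, and put
$\omega_p=1/n_\ell$ for each of its plots $p$. Define
\[
g=\sum_\ell\Bigl(1-\frac1{n_\ell}\Bigr).
\]
If $s$ plots belong to lines with replication at least three, then
\begin{equation}
\frac m2-g=\sum_\ell\frac{(n_\ell-1)(n_\ell-2)}{2n_\ell}\geq\frac s9 .
\label{eq:g}
\end{equation}

Consider the additive functions $f(i,j)=\rho_i+\gamma_j$, taken modulo
constants. On this space of dimension $r+c-2$, define the quadratic forms
\[
M(f)=\sum_\ell\sum_{p\in\ell}(f_p-\bar f_\ell)^2,\qquad
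W(f)=\min_\mu\sum_p\omega_p(f_p-\mu)^2,
\]
where $\bar f_\ell$ is the mean of $f$ on line $\ell$. Then $M$ is the
information matrix for row and column effects, and the design is connected
precisely when $M$ is positive definite. Disconnected designs have $V=\infty$.

\begin{lem}
\label{lem:V}
For a connected design,
\[
V=\Bigl(1-\frac1v\Bigr)(v-g)+\tr(M^{-1}W)-\Lambda,\qquad
0\leq\Lambda\leq\frac{r+c-2}2 .
\]
For a p-rep design, $g=m/2$ and $\Lambda=(r+c-2)/2$.
\end{lem}

\begin{pf}
The effect of line $\ell$ is estimated by its mean yield minus the estimate of
$\bar f_\ell$. The latter uses only within-line contrasts, so it is
uncorrelated with the mean yields. Also, $V$ is the sum of the variances of the
centred line estimates. The mean yields contribute $(1-1/v)\sum1/n_\ell$. The
adjustments contribute $\tr(M^{-1}B)$, where
\[
B(f)=\min_\mu\sum_\ell(\bar f_\ell-\mu)^2
=W(f)-\sum_\ell\frac1{n_\ell}\sum_{p\in\ell}(f_p-\bar f_\ell)^2 .
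\]
The last sum lies between $0$ and $M(f)/2$, and equals $M(f)/2$ for a p-rep
design.
\end{pf}

Call $d_i=\sum_{p\in\text{row }i}(1-\omega_p)$ the \emph{load} of row $i$, and
define column loads $d_j$ similarly. Each set of loads sums to $m$. In the
coordinates $(\rho,\gamma)$,
\[
M=\begin{pmatrix}M_R&F\\F^\top&M_C\end{pmatrix},\qquad M_R=D-A,
\]
where $D=\operatorname{diag}(d_i)$. Each ordered pair of distinct plots of line
$\ell$, lying in rows $i$ and $i'$, contributes $1/n_\ell$ to $A_{ii'}$. Thus
$M_R$ is the Laplacian of a weighted graph with degrees $d_i$, and likewise for
$M_C$. The condition $F=0$ is the \emph{adjusted orthogonality} of \citet{er}.

Singles contribute nothing to $M$, so a design can be specified by its
replicated lines alone. Joining two singles into a duplicate increases $g$ and
$M$, and decreases $W$.

In a p-rep design, each duplicate gives an edge between its two rows and an
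edge between its two columns. These edges form the \emph{row graph} and the
\emph{column graph}, whose Laplacians are $2M_R$ and $2M_C$. Moreover
\begin{equation}
2F=K-O.
\label{eq:KO}
\end{equation}
Here $K$ is the indicator of the plots carrying duplicates, and $O_{ij}$ counts
the duplicated plots in row $i$ whose partner is in column $j$. If $F=0$ and
both graphs are regular, Lemma~\ref{lem:V} gives
\begin{equation}
V=\Bigl(1-\frac1v\Bigr)\Bigl(v-\frac m2\Bigr)
+\Bigl(c-\frac mr\Bigr)\tr M_R^{+}+\Bigl(r-\frac mc\Bigr)\tr M_C^{+}
-\frac{r+c-2}2 ,
\label{eq:regular}
\end{equation}
where $+$ denotes the Moore--Penrose inverse.

\section{Main results}
\label{sec:main}

\subsection{Adjusted orthogonality}

\begin{thm}
\label{thm:map}
Consider a map on a closed orientable surface, with $r$ vertices, $c$ faces and
$m$ edges, in which every face is bounded by a cycle. Label rows by vertices
and columns by faces. For each edge, and each of its two directions, place that
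edge in the row of its initial vertex and the column of the face on its left.
The result is a p-rep design with adjusted orthogonality. Its row and column
graphs are the graph of the map and its dual.
\end{thm}

\begin{pf}
If vertex $i$ lies on face $j$, then exactly one directed edge with $j$ on its
left leaves $i$, and exactly one enters $i$. Hence $K_{ij}=O_{ij}=1$. Otherwise
$K_{ij}=O_{ij}=0$. Now use (\ref{eq:KO}).
\end{pf}

By Euler's formula, the number $m-(r+c-2)$ of error degrees of freedom is twice
the genus. Figure~\ref{fig:tet} shows the smallest example with two simple
graphs.

\begin{figure}[ht]
\caption{The design from the tetrahedron. Blank plots carry singles.}
\label{fig:tet}
\[
\begin{array}{|c|c|c|c|}\hline
 &C&A&B\\\hline D& &E&A\\\hline F&B& &D\\\hline E&F&C& \\\hline
\end{array}
\]
\end{figure}

The next family allows higher replication.

\begin{thm}
\label{thm:gadget}
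For each prime $q$ there is a $q^3\times q^3$ design $G_q$ with adjusted
orthogonality which has $q^4$ lines of replication $q$, all other lines being
singles. Both $qM_R$ and $qM_C$ are the Laplacian of the complete $q$-partite
graph with parts of size $q^2$.
\end{thm}

\begin{pf}
Work modulo $q$. Rows are pairs $(x,\xi)$ and columns are pairs $(y,\psi)$,
where $x,y$ are scalars and $\xi,\psi$ are vectors of length two. The
replicated lines are the $2\times2$ matrices $T$. For each $x$, put
$y=x+T_{22}$ and place $T$ in row $(x,T(1,x)^\top)$ and column $(y,(1,y)T)$.

The matrices occurring in both row $(x,\xi)$ and column $(y,\psi)$ are the
solutions of $T(1,x)^\top=\xi$ and $(1,y)T=\psi$. If there are any, they form a
coset of the multiples of $(-y,1)^\top(-x,1)$. There are then $q$ of them, and
exactly one has $T_{22}=y-x$. So no plot is used twice. A row and a column
share $q$ replicated lines if their common plot is used, and none otherwise,
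which says that $F=0$. Two distinct rows share one line if their values of $x$
differ, and none otherwise. The same holds for columns.
\end{pf}

\subsection{Lower bounds}

For the rest of Section~\ref{sec:main}, unless stated otherwise, $(r,c,m)$ runs
through a sequence with
\begin{equation}
m/(r+c)\to\infty,\qquad m/(rc)\to0 .
\label{eq:range}
\end{equation}
The ratio $r/c$ is unrestricted. Put
\[
\theta=\frac{rc(r^2+c^2)}{m^3},\qquad
V^*=v+\frac{rc(r+c)}m-\frac32(r+c).
\]
Under (\ref{eq:range}), both $1$ and $(r+c)^2/m$ are $o(\theta m)$.

\begin{thm}
\label{thm:lower}
Uniformly over designs,
\begin{equation}
V\geq V^*-(1-\theta)g-o(\theta m).
\label{eq:lower}
\end{equation}
Every augmented design, whatever the number and positions of its controls,
satisfies
\begin{equation}
V\geq V^*+2(rc/m)^2-o(\theta m).
\label{eq:aug}
\end{equation}
\end{thm}

\begin{pf}
\emph{Separating rows from columns.}
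Let $W_R(\rho)=\min_\gamma\sum_{i,j}\omega_{ij}(\rho_i+\gamma_j)^2$, and define
$W_C$ symmetrically. Take an $M$-orthonormal basis whose first $r-1$ members
depend only on rows. The column parts of the other members are orthonormal for
the Schur complement $M_C-F^\top M_R^+F$, which is at most $M_C$. Summing $W$
over this basis gives
\begin{equation}
\tr(M^{-1}W)\geq\tr(M_R^+W_R)+\tr(M_C^+W_C).
\label{eq:schur}
\end{equation}
The matrix of $W_R$ is $\operatorname{diag}(c-d_i)-H$, where $H$ is
non-negative definite and $H_{ii}=\sum_j\omega_{ij}^2/(r-d_j)$. Since
$r-d_j=\sum_i\omega_{ij}$ and $\omega_{ij}\leq1$, it follows that $\tr H\leq c$.
At most $2m/r$ columns have $d_j>r/2$, so $H_{ii}\leq2c/r+2m/r=o(c)$.

\emph{A bound for Laplacians.}
For the Laplacian $D-A$ of any connected weighted graph, put
\[
P=D^{-1/2}AD^{-1/2},\qquad Y=D^{-1/2}(I+P+P^2+P^3)D^{-1/2}.
\]
The eigenvalues of $P$ lie in $[-1,1]$, and $1/(1-x)\geq1+x+x^2+x^3$ on
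$[-1,1)$. Hence $(D-A)^+\succeq Y$ on contrasts. Also $Y\preceq4D^{-1}$, and
all entries of $P$ are non-negative. With $\beta_i=4H_{ii}$, this gives
\begin{equation}
\tr(M_R^+W_R)\geq\sum_i\frac{c-\beta_i}{d_i}-r
+\sum_{i,i'}\frac{(c-d_i)A_{ii'}^2}{d_i^2d_{i'}} .
\label{eq:oneside}
\end{equation}

\emph{Unequal loads.}
Put $d=m/r$ and $\eta=\min(m/r,m/c)^{-1/3}$. Call row $i$ \emph{heavy} if
$d_i>(1+\eta)d$, and let $z$ be the total load of the heavy rows. A heavy row
has $(d_i-d)^2/d_i\geq\eta^2d_i/4$. The identity
$1/d_i=2/d-d_i/d^2+(d_i-d)^2/(d^2d_i)$, with $0\leq\beta_i\leq c/2$, now gives
\begin{equation}
\sum_i\frac{c-\beta_i}{d_i}\geq\frac{cr^2}m-\frac2d\sum_i\beta_i
+\frac{c\eta^2z}{8d^2}.
\label{eq:convex}
\end{equation}
Each ordered pair of distinct plots of line $\ell$ contributes at least
$1/n_\ell^2$ to $\sum A_{ii'}^2$. These amounts total $g$. The pairs meeting
heavy rows account for at most $z$ of that total, because
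$2(n-1)/n^2\leq1-1/n$. Since $d=o(c)$, the last sum in (\ref{eq:oneside}) is at
least $(1-o(1))cg/d^3-cz/d^3$. The last term of (\ref{eq:convex}) absorbs
$cz/d^3$. Therefore
\[
\tr(M_R^+W_R)\geq\frac{cr^2}m-r+(1-o(1))\frac{gcr^3}{m^3}-\frac{8rc}m .
\]
Add the corresponding bound for columns. Then (\ref{eq:schur}) and
Lemma~\ref{lem:V} give (\ref{eq:lower}).

\emph{Augmented designs.}
Identifying all the controls with each other cannot increase $V$. As in
Lemma~\ref{lem:V}, it is then true that $V=v-1+\tr(M^{-1}W)$, where $\omega$ is
the indicator of the test plots. The form $M$ is at most the sum of $f_p^2$
over the control plots. In the coordinates $(\rho,-\gamma)$, this sum is the
Laplacian of the bipartite graph whose edges are the control plots. That graph
may be assumed connected, since otherwise $V=\infty$.

Let $d_i$, $d_j$ and $Y$ now refer to this graph. Let $w$ be the mean of
$\one_i-\one_j$ over the test plots $(i,j)$. Then
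\[
\tr(M^{-1}W)\geq\sum_i(c-d_i)Y_{ii}+\sum_j(r-d_j)Y_{jj}
-\one^\top Y\one-v\,w^\top Yw .
\]
Bound the last two terms using $Y\preceq4D^{-1}$. This leads to
(\ref{eq:convex}) with $\beta_i=4+4c^2/v$, and to its analogue for columns. The
terms involving $\beta$ total $O((r+c)^2/m)$. Through $P^2$, each control plot
whose row and column are not heavy contributes at least
$(2-o(1))r^2c^2/m^3$. The last term of (\ref{eq:convex}) and its column
analogue compensate for the other control plots. Hence
\[
V\geq v+\frac{rc(r+c)}m-(r+c)+\frac{2r^2c^2}{m^2}-o(\theta m),
\]
which implies (\ref{eq:aug}).
\end{pf}

\subsection{Attaining the bound}

Two published results are needed. First, for every $r$ there is a graph on $r$
vertices whose degrees are bounded above, and whose second smallest Laplacian
eigenvalue is bounded below, by positive absolute constants \citep{alon}.
Secondly, two graphs on $\nu$ vertices with maximum degrees $\Delta_1$ and
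$\Delta_2$ can be superimposed without a common edge if $2\Delta_1\Delta_2<\nu$
\citep{ss}.

\begin{thm}
\label{thm:upper}
For each fixed prime $q$ there are connected designs with
\[
\tr(M^{-1}W)\leq\frac{rc(r+c)}m-(r+c)+\frac{\theta m}q+o(\theta m).
\]
For $q=2$ they are p-rep designs.
\end{thm}

\begin{pf}
The design $G_q$ has $a=q^3$ rows and $m_0=q^4(q-1)$ spare plots. Let $M_0$ be
its matrix $M_R$. The diagonal entries of $M_0$ equal $m_0/a$, the squares of
its other entries sum to $m_0/q$, and its eigenvalues on contrasts are at least
$q(q-1)\geq2$. The design sought will contain $\nu=\lfloor m/m_0\rfloor$ copies
of $G_q$. Implied constants may depend on $q$.

\emph{Choosing the rows.}
Each copy needs an ordered $a$-tuple of distinct rows, and $M_R$ will be the
sum of the copies of $M_0$ on these tuples. Extend each edge of the graph
quoted above to a tuple, using every row $O(1)$ times in all. These $O(r)$
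tuples ensure that $M_R\succeq c_0I$ on contrasts, for a constant $c_0>0$.

Next fix a \emph{round} of $\lceil r/a\rceil$ tuples which covers at most $a$
rows twice and all others once. Add as many rounds as possible, say $J$, each
relabelled by an independent uniform permutation of the rows. Make up the total
of $\nu$ tuples from one more fixed round. Every row then lies in $O(m/r)$
tuples and has load
\begin{equation}
d_i\geq Jm_0/a=m/r-O(1+m/r^2).
\label{eq:load}
\end{equation}

Work on the space of contrasts. Put $\bar d=\nu m_0/(r-1)$, so that
$\bar d\geq m/r$ eventually and $\bar d\sim m/r$. Put $\Xi=M_R-\bar dI$. The
expected contribution of a random round is a scalar matrix. So
$\Xi=X_0+X_1+\dots+X_J$, where every term has trace zero and norm $O(1)$, $X_0$
is fixed, and the others are independent with mean zero. The stated properties
of $M_0$ give $\tr X_k^2\leq rm_0/(aq)+O(1)$ for $k\geq1$. Hence
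\[
\mathbb E\tr\Xi^2\leq(1+o(1))m/q,\qquad \mathbb E\tr\Xi^6=O(r\bar d^{\,3}).
\]
For the second estimate, expand the sixth power. A product in which some random
factor occurs only once has mean zero. There are $O(J^3)$ other products, each
with trace $O(r)$.

The eigenvalues $\xi$ of $\Xi/\bar d$ sum to zero and satisfy
$1+\xi\geq c_0/\bar d$. With $\eta=\bar d^{-1/8}$,
\[
\frac1{1+\xi}=1-\xi+\frac{\xi^2}{1+\xi}
\leq1-\xi+\frac{\xi^2}{1-\eta}+\frac{\bar d\,\xi^6}{c_0\eta^4}.
\]
Summing and taking expectations shows that, for some choice of the
permutations,
\begin{equation}
\tr M_R^+\leq\frac{r^2}m+(1+o(1))\frac{r^3}{qm^2}.
\label{eq:trace}
\end{equation}

\emph{Assembling the design.}
Choose $\nu$ tuples of columns in the same way. The intersection graphs of the
two families of tuples have maximum degrees $O(m/r)$ and $O(m/c)$. The product
of these is $o(\nu)$. By the packing theorem, row tuples can be matched with
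column tuples so that the resulting $a\times a$ subarrays are disjoint. Put a
copy of $G_q$ in each, and singles elsewhere. Then $F=0$, so
\[
\tr(M^{-1}W)\leq(c-\min d_i)\tr M_R^++(r-\min d_j)\tr M_C^+ .
\]
Now (\ref{eq:load}) and (\ref{eq:trace}) give the required bound. Finally, join
$m-\nu m_0$ pairs of singles, so that there are exactly $v$ lines. This does
not increase $\tr(M^{-1}W)$.
\end{pf}

\subsection{The optimum and the threshold}

\begin{thm}
\label{thm:main}
Under (\ref{eq:range}), the minimum of $V$ over all designs, with or without
controls, is
\[
V^*-\frac m2\max(1-\theta,0)+o(\theta m).
\]
The minimum over p-rep designs is $V^*-\frac m2(1-\theta)+o(\theta m)$.
\end{thm}

\begin{pf}
The lower bounds follow from (\ref{eq:lower}), since $0\leq g\leq m/2$, with
$g=m/2$ for p-rep designs. Lemma~\ref{lem:V} and Theorem~\ref{thm:upper} with
$q=2$ give the upper bound for p-rep designs. This also settles the general
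case when $\theta\leq1$. If $\theta\geq1$ then $r+c=o(\theta m)$, and the same
two results give $V\leq V^*+\theta m/q+o(\theta m)$. The prime $q$ is
arbitrary, so the proof is complete.
\end{pf}

\begin{cor}
\label{cor:threshold}
Suppose only that $m/(r+c)\to\infty$ and $m\leq rc/2$.
\begin{enumerate}
\item[(a)] If $\limsup\theta<1$, then in every $A$-optimal design all but
$o(m)$ plots carry singles or duplicates.
\item[(b)] If $\liminf\theta>1$, then every $A$-optimal design has only $o(m)$
replicated test lines.
\end{enumerate}
\end{cor}

\begin{pf}
Relabel any controls as a test line of largest replication. If
(\ref{eq:range}) holds, compare (\ref{eq:lower}) with Theorem~\ref{thm:main}.
In case (a) this gives $m/2-g=o(m)$, and (\ref{eq:g}) applies. In case (b) it
gives $g=o(m)$, and each replicated line contributes at least $1/2$ to $g$.

By passing to a subsequence, it remains to treat $m/(rc)$ bounded away from
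zero, which forces $\theta\to0$. Take a p-rep design from
Theorem~\ref{thm:upper} with $m'$ spare plots, where $m'$ satisfies
(\ref{eq:range}). Join pairs of singles until there are $m$ duplicates. The
result has $\tr(M^{-1}W)=o(rc)$, so $V\leq v-m/2+o(m)$. Every design has
$V\geq v-g-1$, by the proof of Lemma~\ref{lem:V}. So again $m/2-g=o(m)$ for an
optimal design.
\end{pf}

Theorem~\ref{thm:main} and (\ref{eq:aug}) answer the question of Cullis and
Butler for large row-column designs. Under (\ref{eq:range}), the value of $V$
for any augmented design exceeds that of the best p-rep design by at least
\[
\frac m2+\frac{rc(4rc-r^2-c^2)}{2m^2}-o(\theta m).
\]
This is eventually positive if the ratio of the sides stays below a constant
less than $2+\sqrt3$, or if $\limsup\theta<1$.

A $t\times t$ square array design with $k$ controls has $m=kt$ and
$\theta=2t/k^3$. When $k\to\infty$ and $k/t\to0$, its value of $A_{tt}$
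therefore exceeds that of the best p-rep design by at least
$(1-o(1))(k/t+2/k^2)$. The p-rep designs themselves cease to be optimal when
$k$ falls below $(1-\eps)(2t)^{1/3}$, for any fixed $\eps>0$.

\section{Square fields with 25\% spare plots}
\label{sec:exact}

\citet{kem} recommended giving $20$--$25$\% of the plots to controls, and
\citet{bh} follow this guideline. In this section $r=c=t=2h$ and $m=t^2/4$, so
that $v=3t^2/4$.

\subsection{Construction}

Call a design \emph{bipartite} if it is a p-rep design with adjusted
orthogonality whose row graph and column graph are both $K_{h,h}$. By
(\ref{eq:regular}), such a design has
\begin{equation}
\tr(M^{-1}W)=6t-9,\qquad A_{tt}=\frac{15t^2+120t-212}{9t^2-12}.
\label{eq:value}
\end{equation}

In view of Theorem~\ref{thm:map}, these designs are closely related to the
self-dual embeddings of complete bipartite graphs studied by \citet{ah} and, on
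pseudosurfaces, by \citet{sch}. A design also requires that no face meet a
vertex twice, so a direct construction is given. \citet{bagchi} constructed a
different series with adjusted orthogonality, in which every treatment has
replication two.

\begin{thm}
\label{thm:exist}
A bipartite design exists whenever $t$ is a multiple of $8$.
\end{thm}

\begin{pf}
For $t=8$, use $G_2$. For $t=16$, work modulo $2$ and index the duplicates by
$(a_1,a_2,a_3,b_1,b_2,b_3)$. Give each duplicate the rows and columns
\begin{align*}
R_0&=(0;a_1,a_2,a_3), & C_0&=(0;a_1,b_1,a_3+b_3),\\
R_1&=(1;b_1,b_2,b_3), & C_1&=(1;a_2,b_2,a_1+b_3).
\end{align*}
Place it in the plots $(R_x,C_{x+\sigma})$ for $x=0,1$, where
$\sigma=a_2+a_3+b_1+b_2$. Each of the pairs $(R_0,R_1)$ and $(C_0,C_1)$
determines the duplicate, so both graphs are $K_{8,8}$. Each pair $(R_x,C_y)$
that occurs is shared by exactly two duplicates. These differ in just one of
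$a_2,a_3,b_1,b_2$, and so have different values of $\sigma$. Thus no plot is
used twice, and $K=O$.

A bipartite design can be enlarged using two orthogonal Latin squares of order
$n$, regarded as $n^2$ quadruples. Replace each row and each column by $n$
copies, and each duplicate by $n^2$ duplicates. The four entries of a quadruple
select the copies of the two rows and the two columns. Each entry of $K$ and of
$O$ is replaced by a constant $n\times n$ block, and each edge by $K_{n,n}$. So
the new design is bipartite. Such squares exist unless $n=2$ or $6$
\citep{bsp}. Together with $t=16$ and $t=3\times16$, this covers every multiple
of $8$.
\end{pf}

\subsection{$A$-optimality}

The graph $K_{h,h}$ gives an optimal block design \citep{cheng}, but that does
not settle the present problem. Replication may vary, and $W$ has a row-column
block which might reward a departure from adjusted orthogonality. The proof
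below controls this effect by using the integrality of $K-O$.

\begin{thm}
\label{thm:A}
There is a constant $t_0$ such that, for every even $t\geq t_0$, every design
for $3t^2/4$ test lines in a $t\times t$ field satisfies
\[
A_{tt}\geq\frac{15t^2+120t-212}{9t^2-12}.
\]
Equality holds if and only if the design is bipartite. In particular, the
designs in Theorem~\ref{thm:exist} are $A$-optimal among all designs when
$t\geq t_0$.
\end{thm}

\begin{pf}
Put $L=2M$. For any non-negative weights $\omega$, with associated form
$W_\omega$, and any additive functions $y^p$, one for each plot,
\begin{equation}
\tr(L^{-1}W_\omega)\geq\sum_p\omega_p\bigl\{2(y^p_p-\overline{y^p})-L(y^p)\bigr\}.
\label{eq:dual}
\end{equation}
Here the bar denotes the $\omega$-weighted mean over the field. The inequality
follows from $\lambda^\top L^{-1}\lambda\geq2\lambda^\top y-y^\top Ly$. Steps
1--4 treat p-rep designs, for which the aim is to prove that
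$\tr(L^{-1}W)\geq3t-9/2$.

\emph{Step 1: test functions.}
Let row $i$ contain $hu_i$ duplicated plots, where $u_i=1+\eps_i$. Then
$|\eps_i|\leq1$ and $\sum_i\eps_i=0$. Let $N(i)$ be the set of other rows
adjacent to $i$ in the row graph, and put $\mu_i=hu_i-|N(i)|\geq0$.

The off-diagonal block of $L$ is the integer matrix $E=K-O$. Its row and column
sums are zero, and its positive entries are ones lying on duplicated plots. Put
$e_i=\sum_j|E_{ij}|$, so that $e_i\leq2hu_i$. Let $b_i$ be the part of $e_i$
coming from singles. Let $s_i$ be the number of non-zero entries in row $i$ of
$E$, so that
\begin{equation}
s_i\leq\min(e_i,\ hu_i+b_i,\ 2h).
\label{eq:support}
\end{equation}
Use the same notation for columns, with subscript $j$. Put $e=\sum_ie_i$ and
$b=\sum_ib_i$. Let $\mu=\mu_R+\mu_C$ be the sum of the $\mu_i$ and $\mu_j$, and
let $S=S_R+S_C$ be the sum of the $\eps_i^2$ and $\eps_j^2$. Define
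\[
\delta=S+(e+\mu)/h^2 .
\]
Call a quantity \emph{negligible} if it is $O(h^{-1/3}\delta)$. Clearly $S/h$
is negligible. So is $h^{-2}\sum_i|\eps_i|(e_i+\mu_i)$, because at most
$h^{2/3}S$ rows have $|\eps_i|>h^{-1/3}$, and each of these contributes at most
$6/h$. The same holds for columns. The symbol $\gtrsim$ denotes an inequality
up to a negligible quantity.

Put $\alpha_i=1-\eps_i/2$ and define the function of rows
\[
y_i=\frac{\alpha_i}h\one_i+\frac1{2h^2}\one_{N(i)} .
\]
Let $\sigma_i$ be the function $j\mapsto\operatorname{sign}E_{ij}$ of columns,
and put $y_i^*=y_i-\sigma_i/(3h^2)$. Define $y_j$ and $y_j^*$ symmetrically.

Write $\omega=\omega'+\omega''$, where $\omega'=1/2$ everywhere and
$\omega''=1/2$ on singles only. Then $W\succeq W_{\omega'}+W_{\omega''}$. Apply
(\ref{eq:dual}) to both parts. For $\omega''$ and $p=(i,j)$, use
$y^p=y_i+y_j$. For $\omega'$, use $y_i^*+y_j^*$ minus its average over all
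pairs $(i,j)$. This centring removes the cross terms between $y_i^*$ and
$y_j^*$, and does not increase $\sum_iL(y_i^*)$ or $\sum_jL(y_j^*)$. The sum
$\Psi$ of the two right-hand sides therefore satisfies
\[
\Psi\geq U_R+U_C+Q_R+Q_C+Z,
\]
where
\begin{align*}
U_R&=\sum_i\Bigl\{\phi_i(1)+\frac{1-\eps_i}2\,\phi_i(1-\eps)\Bigr\},\\
\phi_i(\pi)&=h\Bigl\{2y_i(i)-\frac1h\sum_{i'}\pi_{i'}y_i(i')-L(y_i)\Bigr\},\\
Q_R&=h\sum_i\{L(y_i)-L(y_i^*)\},\qquad
Z=-\sum_{(i,j)\text{ single}}y_i^\top Ey_j ,
\end{align*}
and $U_C$ and $Q_C$ are the column analogues.

\emph{Step 2: the terms $U_R$ and $U_C$.}
The number of edges leaving $N(i)$ is at most $\sum_{i'\in N(i)}hu_{i'}$.
Expanding $L(y_i)$, and noting that loops can only reduce it, gives
\begin{equation}
\phi_i(\pi)\geq2\alpha_i-\alpha_i^2u_i+\frac{\alpha_i}h(u_i-\pi_i)
-\frac1{4h^2}\sum_{i'\in N(i)}(u_{i'}+2\pi_{i'}).
\label{eq:phi}
\end{equation}
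The first two terms contribute to $U_R$ the sum of
\[
\frac{3-\eps_i}2\Bigl(1-\eps_i+\frac34\eps_i^2-\frac14\eps_i^3\Bigr)
\geq\frac32-2\eps_i+\eps_i^2 .
\]
The third term contributes $O(S/h)$, since $\sum\eps_i=0$. The last contributes
\[
-\frac1{8h^2}\sum_i\sum_{i'\in N(i)}(9-3\eps_i+\eps_{i'}+\eps_i\eps_{i'}).
\]
Adjacency is symmetric and $|N(i)|=h+h\eps_i-\mu_i$. So the parts of this sum
involving $\eps$ are negligible, and $\sum_i|N(i)|=2h^2-\mu_R$. Thus
\begin{equation}
U_R\gtrsim\frac{3t}2-\frac94+S_R+\frac{9\mu_R}{8h^2}.
\label{eq:U}
\end{equation}

\emph{Step 3: the terms $Q_R$ and $Q_C$.}
Direct expansion gives
\[
h^2Q_R=\frac23\sum_i\alpha_ie_i
+\frac1{3h}\sum_{i,j}\sigma_i(j)\sum_{i'\in N(i)}E_{i'j}
-\frac1{9h}\sum_iL(\sigma_i).
\]
The positive entries in column $j$ of $E$ total $e_j/2\leq hu_j$, as do the
absolute values of the negative entries. By (\ref{eq:support}), column $j$
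contributes at least
\[
-s_je_j/2\geq-hu_j(e_j/2+b_j)
\]
to the middle sum.

At most $s_i^2/2$ ordered pairs of columns have opposite signs in $\sigma_i$.
Multiple edges add at most $\mu_C$ to the count of edges between such pairs.
Hence, by (\ref{eq:support}) again,
\[
L(\sigma_i)\leq\sum_jhu_j|E_{ij}|+\frac{s_i^2}2+\mu_C
\leq\sum_jhu_j|E_{ij}|+\frac{hu_ie_i}2+hb_i+\mu_C .
\]
Replacing $\alpha_i$, $u_i$ and $u_j$ by $1$ makes a negligible change to
$Q_R$. Therefore
\begin{equation}
Q_R\gtrsim\frac1{h^2}\Bigl\{\frac{2e}3-\frac13\Bigl(\frac e2+b\Bigr)
-\frac19\Bigl(\frac{3e}2+b+2\mu_C\Bigr)\Bigr\}
=\frac1{h^2}\Bigl(\frac e3-\frac{4b}9-\frac{2\mu_C}9\Bigr).
\label{eq:Q}
\end{equation}

\emph{Step 4: the term $Z$.}
Collecting the coefficient of each entry of $E$ gives
\[
h^2Z=-\sum_{i,j}E_{ij}\{\alpha_i\alpha_j(1-K_{ij})+\zeta_{ij}\},
\]
where
\[
0\leq\zeta_{ij}\leq\frac{\alpha_ju_i+\alpha_iu_j}2+\frac{u_iu_j}4
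=\frac54+O(|\eps_i|+|\eps_j|).
\]
The entries of $E$ on singles are non-positive and total $-b$. The positive
entries of $E$ total $e/2$. So $Z\gtrsim(b-5e/8)/h^2$. Combining this with
(\ref{eq:U}), (\ref{eq:Q}) and their column analogues,
\[
\Psi\gtrsim3t-\frac92+S+\frac1{h^2}\Bigl(\frac e{24}+\frac b9+\frac{65\mu}{72}\Bigr).
\]
For large $t$, it follows that
\begin{equation}
\Psi\geq3t-\frac92+\frac\delta{25}.
\label{eq:Psi}
\end{equation}
By Lemma~\ref{lem:V} and (\ref{eq:value}), this proves the bound for p-rep
designs.

Equality requires $\delta=0$. Then $F=0$ and both graphs are simple and regular
of degree $h$. A triangle in either graph would make (\ref{eq:phi}), or its
column analogue, strict. A triangle-free graph of degree $h$ on $2h$ vertices
is $K_{h,h}$, so the design is bipartite.

\emph{Step 5: other designs.}
If there are controls, relabel them as a test line of largest replication,
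which then has at least three plots. So it suffices to prove strict inequality
when $s>0$ in (\ref{eq:g}). If $s\geq50t$, this follows from
$V\geq(1-1/v)(v-g)$. Suppose that $s<50t$.

Split the lines of replication at least three into singles, and join fewer than
$s$ pairs of singles to obtain a p-rep design with $v$ lines. The two designs
agree outside a set $\Omega$ of at most $3s$ plots. Let $L'$ be the form $L$ of
the new design, and take its test functions and weights from Step~1. The proof
of (\ref{eq:Psi}) did not use connectedness, so it applies to them. Now set
both weights to zero on $\Omega$, and apply (\ref{eq:dual}) to the original
design.

The value $y^p_{p'}$ is $O(1/h)$ if $p$ and $p'$ share a row or column, and
$O(1/h^2)$ otherwise. Thus $\Psi$ is reduced by at most the following three
amounts.
\begin{itemize}
\item Each summand is $O(1/h)$. Omitting those with $p\in\Omega$ costs
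$O(s/h)$.
\item $L(y)\leq L'(y)+2\sum_{p'\in\Omega}y_{p'}^2$, and
$\sum_p(y^p_{p'})^2=O(1/h)$. Replacing $L'$ by $L$ costs $O(s/h)$.
\item $\sum_p|y^p_{p'}|=O(1)$, and each total weight has order $h^2$. Changing
the weighted means costs $O(s/h^2)$.
\end{itemize}
Hence $\tr(M^{-1}W)\geq6t-9-O(s/t)$. By Lemma~\ref{lem:V} and (\ref{eq:g}), $V$
exceeds the value for a bipartite design by at least $(1-1/v)s/9-O(s/t)$. This
is positive for large~$t$.
\end{pf}

\subsection{$D$-optimality}

The $D$-criterion is the product of the non-zero eigenvalues of the information
matrix for test lines. For this criterion small fields are also covered.

\begin{thm}
\label{thm:D}
Suppose that $t\geq10$ and that a bipartite design exists. Then the $D$-optimal
designs for $3t^2/4$ test lines in a $t\times t$ field are precisely the
bipartite designs.
\end{thm}

\begin{pf}
Relabel any controls as in Step~5 above. Factorize the determinant of the joint
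information matrix for lines, row contrasts and column contrasts in both
orders. This shows that the criterion is a constant multiple of
$\det M\prod_\ell n_\ell$. On contrasts, $\det M\leq\det M_R\det M_C$, with
equality only if $F=0$.

Put $u_i=4d_i/t\in(0,4]$ and $P=D^{-1/2}AD^{-1/2}$. Then $\det M_R$ is a
constant multiple of $\prod u_i\prod(1-x)$, where $x$ runs over the eigenvalues
of $P$ other than $1$. With $\kappa=1-\log2$, it is true that
$\log(1-x)\leq-x-\kappa x^2$ on $[-1,1)$, with equality only at $0$ and $-1$.
Since $\tr P\geq0$,
\[
\sum\log(1-x)\leq\log2+\kappa(2-\tr P^2).
\]
For a bipartite design both sides equal $\log2$.

Give each ordered pair of distinct plots of line $\ell$ probability
$1/(mn_\ell)$, and let $i$ and $i'$ be its rows. Using $\xi\geq1+\log\xi$,
\[
\tr P^2\geq2\,\mathbb E\frac2{n_\ell u_iu_{i'}}
\geq2-\frac2m\sum_\ell(n_\ell-1)\log\frac{n_\ell}2-\frac4t\sum_iu_i\log u_i .
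\]
Treat columns in the same way. The logarithm of the criterion, minus its value
for a bipartite design, is then at most
\[
\sum_\ell\Bigl\{\log n_\ell-(n_\ell-1)\Bigl(\log2-\frac{4\kappa}m\log\frac{n_\ell}2\Bigr)\Bigr\}
+\sum_{\text{rows, columns}}\Bigl\{\log u+\frac{4\kappa}t\,u\log u\Bigr\}.
\]
Terms with $n_\ell\leq2$ vanish. Terms with $3\leq n_\ell\leq m+1$ are
negative, because $\log2-(\log n_\ell)/(n_\ell-1)>0.14$, while
$(4\kappa/m)\log((m+1)/2)<0.13$ for $m\geq25$. Also $\sum(u-1)=0$, and
$u\log u-u+1\leq4(u-1-\log u)$ on $(0,4]$. So the second sum is at most
$-(1-16\kappa/t)\sum(u-1-\log u)\leq0$.

Equality throughout requires a p-rep design with $F=0$ and regular graphs. It
also requires $P$ to have eigenvalues $1$ and $-1$ once each, all others being
zero, and likewise for columns. The graphs are then $K_{h,h}$.
\end{pf}

\subsection{Examples}

\begin{eg}
\label{eg:12}
The running example of \citet{bh} has $108$ test lines in a $12\times12$ field.
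Their best square array has $A_{tt}=4.0075$. Label both rows and columns by the
edges of an octahedron. For each of its six vertices, put a copy of
Figure~\ref{fig:tet} on the four edges at that vertex, in the same order for
rows and columns. The copies overlap only on the blank diagonal. The result is
a p-rep design with $F=0$. Both $M_R$ and $M_C$ have eigenvalues $2$, $3$ and
$4$ on contrasts, with multiplicities $3$, $2$ and $6$. Equation
(\ref{eq:regular}) gives $A_{tt}=2.6947$, a reduction of one third. This design
is not claimed to be optimal.
\end{eg}

Table~\ref{tab:compare} compares the new designs with square arrays having
$k=t/4$ controls. The bound for square arrays is the value
$2+4(t-1)(t-k)/\{(v-1)(k-1)\}$ that a Youden square would give \citep{bh}.

\begin{table}[ht]
\caption{Values of $A_{tt}$ with $25$\% spare plots. The p-rep design is that
of Example~\ref{eg:12} for $t=12$, and is bipartite otherwise.}
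\label{tab:compare}
\centering
\begin{tabular}{|cc|cc|}\hline
$t$&$v$&Lower bound for square arrays&p-rep design\\\hline
12&108&3.8505&2.6947\\
16&192&3.2565&2.4206\\
24&432&2.7684&2.1864\\
32&768&2.5543&2.0630\\\hline
\end{tabular}
\end{table}

\section{Conclusions}
\label{sec:end}

For comparing test lines in a large field, the best use of the spare plots is
governed by the single number $\theta=rc(r^2+c^2)/m^3$. At the proportions used
in practice, $\theta$ is small and second replicates are best. In square fields
with $25$\% spare plots, the optimal designs have now been identified exactly
for all large $t$ divisible by $8$.

These results assume fixed effects and uncorrelated errors, and they concern
only comparisons among test lines. Controls remain necessary when comparison
with established varieties is itself an aim of the trial.

Several questions remain. The constant $t_0$ in Theorem~\ref{thm:A} has not
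been evaluated, so for the sizes in Table~\ref{tab:compare} only the
$D$-optimality of the bipartite designs is proved. Bipartite designs with
$t\equiv4\pmod8$ would extend the exact results. Theorem~\ref{thm:main} does
not cover a bounded number of spare plots per row, where maps of large genus
are natural candidates. Finally, it is not known whether, just above the
threshold, the $A$-optimal designs are exactly p-rep or only nearly so.

\end{document}
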